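\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of Newton over Hodge\\ for abelian $L$-functions on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kramer-Miller's lower bound for the Newton polygon of an abelian Artin $L$-function on a curve over a finite field, with a necessary correction. The proof uses class field theory, Riemann's inequality and the multinomial theorem, and it works for every prime $p$. As originally stated, the bound fails for a twisted Kloosterman sum over $\F_{25}$. We prove, for all characters, the bound obtained by averaging Hodge polygons over the Frobenius orbit of the tame exponents. This implies the original inequality up to an explicit error term with optimal constant. The error term is zero whenever the tame monodromy at each wildly ramified point has order dividing $p-1$.
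\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a power $q=p^a$, and a smooth, proper, geometrically connected curve $X/\F_q$ of genus $g$ with function field $K$. Let $\rho:G_K\to\Qbar^\times$ be a character of finite order that does not factor through a constant field extension. (A complex character is viewed as $p$-adic through a fixed embedding $\overline{\mathbb{Q}}\subset\Qbar$.) Write $S$ for the set of points where $\rho$ ramifies and $\Frob_x$ for the geometric Frobenius at $x$. Weil showed that
\[
L(\rho,T)=\prod_{x\notin S}\frac{1}{1-\rho(\Frob_x)T^{\deg x}}=\sum_{d\ge0}A_dT^d
\]
is a polynomial. Its Newton polygon $NP_q(\rho)$ is the lower convex hull of the points $(d,v_q(A_d))$, where $v_q(q)=1$.

For $p\geq3$, the main theorem of \cite{KM2} asserts that $NP_q(\rho)$ lies above a polygon $HP(\rho)$ built from the ramification of $\rho$. The argument there uses a tame Belyi map, lifts of Frobenius, overconvergent $F$-crystals, the Monsky trace formula and Fredholm determinants. Here we estimate the coefficients $A_d$ directly and use none of these.

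The assertion of \cite{KM2} cannot be proved word for word, because it is false for some characters (Example \ref{ex:counter}). We therefore prove a corrected theorem for all $\rho$, and then show how much of the original inequality it gives.

\subsection{Statement of main results}\label{ss:results}

Write $\rho=\rho^{wild}\otimes\chi$, where $\rho^{wild}$ has $p$-power order and $\chi$ has order prime to $p$. Extending the constant field does not change $NP_q(\rho)$. So, as in \cite{KM2}, we assume that the points of $S$ are rational and that $\chi^{q-1}=1$. Let $[\,\cdot\,]$ be the Teichm\"uller lift on $\F_q$. For $Q\in S$ with local parameter $t_Q$, we use the following invariants.
\begin{enumerate}
\item The Swan conductor $s_Q$ of $\rho$ at $Q$.
\item The integer $0\le\epsilon_Q\le q-2$ such that $\chi(\gamma)=\big[\gamma(t_Q^{1/(q-1)})/t_Q^{1/(q-1)}\big]^{\epsilon_Q}$ for $\gamma$ in the inertia group, and the sum $\omega_Q$ of its base $p$ digits.
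\item The fractional parts $\theta_{Q,j}$ of $p^j\epsilon_Q/(q-1)$, for $0\le j<a$. Their average is $\bar\theta_Q=\omega_Q/(a(p-1))$.
\end{enumerate}
Put $m=|S|$, and let $n$ be the number of $Q\in S$ with $\epsilon_Q\ne0$.

Let $\theta=(\theta_Q)_{Q\in S}$ be one of the families $(\theta_{Q,j})_Q$ or $(\bar\theta_Q)_Q$. Define $P_\theta$ to be the convex polygon that starts at the origin and has
\begin{itemize}
\item a segment of slope $0$ and length $g-1+m-\sum_Q\theta_Q$;
\item a segment of slope $(i-\theta_Q)/s_Q$ and length one, for each $Q\in S$ and each $1\le i\le s_Q$ such that this slope is less than $1$;
\item a segment of slope $1$ and length $g-1+m-n+\sum_Q\theta_Q$.
\end{itemize}
The total length is $2g-2+\sum_Q(s_Q+1)$, which is the degree of $L(\rho,T)$ \cite[Ch.~VII]{Weil}. We regard polygons as functions, and we write
\[
HP_j(\rho)=P_{(\theta_{Q,j})_Q},\qquad HP(\rho)=P_{(\bar\theta_Q)_Q}.
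\]
The second is the Hodge polygon of \cite{KM2}. Its first and last segments need not have integral length.

\begin{theorem}\label{thm:main}
For every prime $p$ and every $\rho$ as above,
\[
NP_q(\rho)\ \ge\ \frac1a\sum_{j=0}^{a-1}HP_j(\rho).
\]
\end{theorem}

Thus we average the polygons, whereas \cite{KM2} averages the exponents. The next theorem states the result in terms of $HP(\rho)$.

\begin{theorem}\label{thm:KM}
Let $B$ be the set of points $Q$ at which $s_Q>0$ and $\chi^{p-1}$ is ramified. Then
\[
NP_q(\rho)\ \ge\ HP(\rho)-\frac14\sum_{Q\in B}\frac1{s_Q}.
\]
In particular, $NP_q(\rho)$ lies above $HP(\rho)$ when $B$ is empty. For no prime $p$ can $\frac14$ be replaced by a smaller constant.
\end{theorem}

\begin{remark}
The set $B$ is empty if $\rho$ has $p$-power order, if the order of $\chi$ divides $p-1$, or if $\chi$ and $\rho^{wild}$ ramify at disjoint sets of points. This covers the characters used in \cite[Example 1.5 and Corollary 1.6]{KM2}. The original inequality also holds if there is only one wildly ramified point and $n\le2$. In that case the slopes of $HP_j(\rho)$ occur with the same lengths and in the same order for all $j$, so the average of these polygons is $HP(\rho)$.
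\end{remark}

\begin{remark}
On curves of arbitrary genus, Hodge bounds of this kind are due to Kramer-Miller, first for characters of order $p$ \cite{KM1} and then in \cite{KM2}. Kramer-Miller and Upton \cite{KMU} develop the same analytic method further. These papers assume that $p$ is odd. Earlier results on $\mathbb{P}^1$ include those of Adolphson--Sperber \cite{AS}, Zhu \cite{Zhu} and Liu--Wei \cite{LW}. Averaging over the conjugates $\chi^{p^j}$ comes from the work of Adolphson and Sperber.
\end{remark}

\begin{remark}
The argument closest to ours is Blache's proof of the case where $X=\mathbb{P}^1$ and $\rho$ is tame \cite[\S2]{Blache}. Following Davenport and Hasse, he writes $A_d$ as a sum over polynomials, which he estimates by the method of Ax \cite{Ax}. Our Lemma \ref{lem:wan} is a special case of a theorem of Wan \cite{Wan}. What we add is the treatment of wild ramification in \S\ref{s:local}, and the observation that the genus enters only through Riemann's inequality.
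\end{remark}

\begin{example}[A counterexample to {\cite[Theorem 1.1]{KM2}}]\label{ex:counter}
Let $q=25$, let $X=\mathbb{P}^1$, and let $\zeta$ be a primitive fifth root of unity. Take the product $\rho$ of a Kummer character and an Artin--Schreier character with
\[
\rho(\Frob_x)=[x]^{-4}\zeta^{\Tr(x+1/x)}\qquad(x\in\F_{25}^\times).
\]
Then $S=\{0,\infty\}$, $s_0=s_\infty=1$, $\epsilon_0=4$ and $\epsilon_\infty=20$. So $\bar\theta_0=\bar\theta_\infty=\frac12$, and $HP(\rho)$ has slopes $\frac12,\frac12$.

We compute $A_1=\sum_x\rho(\Frob_x)$. Write $\F_{25}=\F_5(\sqrt2)$, and let $\xi=(-1+\sqrt2)/2$, a primitive cube root of unity. Put $x=rz$, where $r\in\F_5^\times$ and $z$ is one of the six coset representatives below. Then $[x]^{-4}=[z]^{-4}$ and $\Tr(x+1/x)=\Tr(z)\big(r+1/(r\Nm(z))\big)$.
\[
\begin{array}{c|c|c|c}
z&\text{sum of the values }[z]^{-4}&(\Tr z,\Nm z)&\sum_r\zeta^{\Tr(x+1/x)}\\ \hline
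1&1&(2,1)&2+\zeta+\zeta^{-1}\\
\sqrt2&-1&(0,3)&4\\
\xi^{\pm1}&-1&(-1,1)&2+\zeta^2+\zeta^{-2}\\
\sqrt2\,\xi^{\pm1}&1&(\pm2,3)&2\zeta+2\zeta^{-1}
\end{array}
\]
Hence $A_1=4(\zeta+\zeta^{-1})-3=-5\pm2\sqrt5$, and $v_q(A_1)=\frac14<\frac12$. The conclusion does not depend on the embedding into $\Qbar$ or on the sign convention for the exponents. Each $HP_j(\rho)$ has slopes $\frac16,\frac56$, which is consistent with Theorem \ref{thm:main}.
\end{example}

\begin{remark}
The step of \cite{KM2} that fails for this example is column estimate (IV) in \S7.2. In the notation used there, it requires $\pi_s^{n(p-1)}\pi_{as}^{-\omega}$ to divide the scaling factor $x_i$. For $n=1$ and one value of $j$, these numbers are $\pi^2$ and $\pi$ respectively. The same polygon is asserted for $\mathbb{G}_m$ in \cite[\S3.3]{BFZ}, and the example applies there too. Both references are to the arXiv versions.
\end{remark}

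\subsection{Outline of proof}

\paragraph{From divisors to vector spaces.}
The coefficient $A_d$ is the sum of $\rho$ over effective divisors of degree $d$. By reciprocity, each divisor class contributes a sum of products of local characters over a vector space of dimension at least $d+1-g$ (\S\ref{s:global}).

\paragraph{Expanding the local characters.}
A character of $(\F_q[t]/t^{s+1})^\times$ is a polynomial in the Teichm\"uller lifts of the Taylor coefficients. The identity $\varphi(xy)=\varphi(x)\varphi(y)$ alone forces divisibility of this polynomial, with the $i$-th Taylor coefficient carrying weight $i/s$ (\S\ref{s:local}). This accounts for the slopes between $0$ and $1$.

\paragraph{Summing the monomials.}
A monomial of small degree has a highly divisible sum over a large vector space (\S\ref{s:sums}). This accounts for the slopes equal to $1$. We add the two estimates in \S\ref{s:finish}.

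\section{Notation}

\subsection{Conventions}

For an integer $u>0$, let $\ang{u}_j$ be the number in $(0,1]$ congruent to $p^ju/(q-1)$ modulo $\Z$. Set $\ang{0}_j=0$ and $|u|=\frac1a\sum_{j=0}^{a-1}\ang{u}_j$. These functions are subadditive:
\begin{equation}\label{eq:sub}
\ang{u+u'}_j\le\ang{u}_j+\ang{u'}_j,\qquad |u+u'|\le|u|+|u'|.
\end{equation}
Let $\sigma(u)$ be the sum of the base $p$ digits of $u$. Then
\begin{equation}\label{eq:digits}
|u|\le\frac{\sigma(u)}{a(p-1)},\qquad\text{with equality if }0\le u\le q-1.
\end{equation}
Indeed, for $u\le q-1$ the integers $(q-1)\ang{u}_j$ are the cyclic rotations of the $a$ digits of $u$. In general, write $u$ as a sum of $\sigma(u)$ powers of $p$ and use \eqref{eq:sub}.

\subsection{Teichm\"uller monomials}

For $y\in\F_q^h$ and $w\in\Z_{\ge0}^h$, put $[y]^w=\prod_r[y_r]^{w_r}$, with $0^0=1$. The monomials with $w\in\{0,\dots,q-1\}^h$ form a basis of the space of functions $\F_q^h\to\Qbar$. By the \emph{expansion} of a function we mean its expression in this basis. Any other monomial equals a basis element: replace each positive exponent by its representative modulo $q-1$ in $\{1,\dots,q-1\}$. This \emph{reduction} does not change the numbers $\ang{w_r}_j$.

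\begin{lemma}\label{lem:sum}
Let $0\le u\le q-1$, and let $\sum_wb_w[y]^w$ be the expansion of $[y_1+\dots+y_h]^u$. If $b_w\neq0$, then
\[
\sum_r\ang{w_r}_j\ge\ang{u}_j\ \text{ for all }j,\qquad\text{and}\qquad v_q(b_w)\ge\sum_r|w_r|-|u|\ge0.
\]
\end{lemma}

\begin{proof}
The function is the limit, as $N\to\infty$, of
\[
([y_1]+\dots+[y_h])^{uq^N}=\sum_{w_1+\dots+w_h=uq^N}\frac{(uq^N)!}{w_1!\cdots w_h!}\,[y]^w.
\]
Each $w$ here satisfies $\sum_r\ang{w_r}_j\ge\ang{uq^N}_j=\ang{u}_j$ by \eqref{eq:sub}. By Legendre's formula $v_p(k!)=(k-\sigma(k))/(p-1)$ and \eqref{eq:digits}, its coefficient has valuation
\[
\frac{\sum_r\sigma(w_r)-\sigma(u)}{a(p-1)}\ \ge\ \sum_r|w_r|-|u|.
\]
Both properties persist when we reduce exponents and collect terms. They pass to the limit because the space of functions is finite dimensional.
\end{proof}

\section{Global setup}\label{s:global}

\subsection{Class field theory}

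Normalize the reciprocity maps so that uniformizers go to geometric Frobenius elements. Then $\rho$ gives a character $\rho_x$ of $K_x^\times$ for each closed point $x$. We also extend $x\mapsto\rho(\Frob_x)$ multiplicatively to divisors supported away from $S$. We use the following standard facts (see \cite[Ch.~XIII]{Weil} and \cite[XIV \S3, XV \S2]{Serre}, where the normalization is the inverse of ours).
\begin{enumerate}
\item[(a)] If $f\in K^\times$ is a unit at each point of $S$, then $\rho(\operatorname{div}f)\prod_{Q\in S}\rho_Q(f)=1$.
\item[(b)] For $Q\in S$, the character $\rho_Q$ is trivial on $1+t_Q^{s_Q+1}\F_q[[t_Q]]$, and $\rho_Q(c)=[c]^{\epsilon_Q}$ for $c\in\F_q^\times$.
\item[(c)] If $S$ is empty, then $\rho$ is nontrivial on the group of divisor classes of degree zero, since it does not factor through a constant field extension.
\end{enumerate}

Taking $f$ constant in (a) shows that $q-1$ divides $\sum_Q\epsilon_Q$. So $\Omega_j=\sum_Q\theta_{Q,j}$ is an integer. Moreover, $\Omega_j\le m-1$ if $m>0$, $\Omega_j\ge1$ if $n>0$, and $g\ge1$ if $m=0$. It follows that the segments of $HP_j(\rho)$ have nonnegative integral lengths.

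\subsection{The coefficients of the $L$-function}

By (b), $\rho_Q^{-1}$ induces a character of the unit group of $\F_q[t_Q]/(t_Q^{s_Q+1})$. Let $\varphi_Q$ be its extension by zero to the whole ring.

\begin{lemma}\label{lem:coeff}
Let $D$ run through representatives, supported away from $S$, of the finitely many divisor classes of degree $d$. Then
\[
(q-1)A_d=\sum_D\rho(D)\sum_{f\in H^0(X,\mathcal{O}(D))}\ \prod_{Q\in S}\varphi_Q(f).
\]
\end{lemma}

\begin{proof}
By the Euler product, $A_d$ is the sum of $\rho(E)$ over the effective divisors $E$ of degree $d$ supported away from $S$. Each such $E$ equals $D+\operatorname{div}f$ for one $D$ and exactly $q-1$ nonzero $f\in H^0(X,\mathcal{O}(D))$. By (a), $\rho(E)=\rho(D)\prod_Q\varphi_Q(f)$. Every other nonzero $f$ vanishes at a point of $S$ and contributes nothing. The same holds for $f=0$ if $S$ is nonempty. If $S$ is empty, the terms with $f=0$ add up to $\sum_D\rho(D)$, which is zero by (c).
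\end{proof}

\section{Local estimates}\label{s:local}

Fix $s\ge0$ and put $R=\F_q[t]/(t^{s+1})$. Let $\varphi$ be a character of $R^\times$, extended by zero to $R$. Define $0\le\epsilon\le q-2$ by $\varphi(c)=[c]^{-\epsilon}$ for $c\in\F_q^\times$, and let $\theta_j$ be the fractional part of $p^j\epsilon/(q-1)$. Consider the expansion
\[
\varphi(x_0+x_1t+\dots+x_st^s)=\sum_uc_u[x]^u.
\]
For $u=(u_0,\dots,u_s)\in\Z_{\ge0}^{s+1}$, set $\wt(u)=\sum_{i=1}^s\frac is|u_i|$.

\begin{proposition}\label{prop:local}
We have $v_q(c_u)\ge\wt(u)$ for all $u$.
\end{proposition}

For $s=1$ this is Stickelberger's lower bound for Gauss sums. The proof adapts the familiar argument that a group-like element of a Hopf algebra is integral.

\begin{proof}
If $s=0$, then $\varphi=[x_0]^{q-1-\epsilon}$ and the claim is clear. Let $s\ge1$. Let $\mu$ be the minimum of $v_q(c_u)-\wt(u)$, attained at $u^*$. For all $x,y\in R$,
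\begin{equation}\label{eq:mult}
\varphi(x)\varphi(y)=\varphi(xy)=\sum_uc_u\prod_{i=0}^s\Big[\sum_{l=0}^ix_ly_{i-l}\Big]^{u_i}.
\end{equation}
Apply Lemma \ref{lem:sum} to each factor. The right side becomes a sum of terms
\[
c_u\,b_0\cdots b_s\prod_{0\le l\le i\le s}[x_ly_{i-l}]^{w_{il}}=c_u\,b_0\cdots b_s\,[x]^\alpha[y]^\beta,
\]
where $v_q(b_i)\ge\sum_l|w_{il}|-|u_i|\ge0$. Since $i/s\le1$, we also have $v_q(b_i)\ge\frac is\big(\sum_l|w_{il}|-|u_i|\big)$. Adding these inequalities to $v_q(c_u)\ge\mu+\wt(u)$ gives
\[
v_q(c_u\,b_0\cdots b_s)\ \ge\ \mu+\sum_{l\le i}\Big(\frac ls+\frac{i-l}s\Big)|w_{il}|\ \ge\ \mu+\wt(\alpha)+\wt(\beta),
\]
the last step by \eqref{eq:sub}. Reducing $\alpha$ and $\beta$ does not change their weights. So the coefficient of $[x]^{u^*}[y]^{u^*}$ in the expansion of the right side of \eqref{eq:mult} has valuation at least $\mu+2\wt(u^*)$. On the left side this coefficient is $c_{u^*}^2$, of valuation $2\mu+2\wt(u^*)$. Hence $\mu\ge0$.
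\end{proof}

\begin{corollary}\label{cor:local}
If $c_u\ne0$, there are integers $k_0,\dots,k_{a-1}\in\{0,\dots,s\}$ with
\[
\sum_{i=0}^s\ang{u_i}_j=k_j+1-\theta_j\qquad\text{and}\qquad v_q(c_u)\ge\frac1a\sum_{j=0}^{a-1}\sum_{i=1}^{k_j}\frac{i-\theta_j}{s}.
\]
\end{corollary}

\begin{proof}
Define $k_j$ by the first formula. The relation $\varphi(cx)=[c]^{-\epsilon}\varphi(x)$ gives $\sum_iu_i\equiv-\epsilon\pmod{q-1}$, so $k_j$ is an integer. Since $\varphi$ vanishes where $x_0=0$, we have $u_0>0$. Thus $0<k_j+1-\theta_j\le s+1$, which gives $0\le k_j\le s$. Each $\ang{u_i}_j$ lies in $[0,1]$, so
\[
\sum_{i=1}^si\ang{u_i}_j=\sum_{l=1}^s\sum_{i=l}^s\ang{u_i}_j\ \ge\ \sum_{l=1}^{k_j}(k_j+1-\theta_j-l)=\sum_{i=1}^{k_j}(i-\theta_j).
\]
Now average over $j$ and apply Proposition \ref{prop:local}.
\end{proof}

\section{Sums over vector spaces}\label{s:sums}

The next lemma is the linear case of \cite[Theorem 3.1]{Wan} (see also \cite[\S4]{CSX}). We include a proof.

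\begin{lemma}\label{lem:wan}
Let $H$ be an $\F_q$-vector space of dimension $h$, let $(\ell_i)$ be any finite family of linear forms on $H$, and let $0\le u_i\le q-1$. Then
\[
v_q\Big(\sum_{f\in H}\prod_i[\ell_i(f)]^{u_i}\Big)\ \ge\ \frac1a\sum_{j=0}^{a-1}\max\Big(0,\ h-\sum_i\ang{u_i}_j\Big).
\]
\end{lemma}

\begin{proof}
Choose coordinates $y_1,\dots,y_h$ on $H$. Each $\ell_i$ is a sum of multiples of the $y_r$, and we apply Lemma \ref{lem:sum} to these summands. Our sum becomes a linear combination, with $p$-adically integral coefficients, of terms
\[
\prod_ib_i\cdot\prod_{r=1}^h\ \sum_{y_r\in\F_q}[y_r]^{W_r},\qquad W_r=\sum_iw_{ir},
\]
where $b_i$ and $(w_{ir})_r$ satisfy the conclusions of that lemma for $u=u_i$. The sum $\sum_y[y]^W$ is $q$ if $W=0$, is $q-1$ if $W$ is a positive multiple of $q-1$, and is $0$ otherwise. In each case its valuation is at least $1-|W|$. So the valuation of our term is at least the average over $j$ of
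\[
\sum_i\Big(\sum_r\ang{w_{ir}}_j-\ang{u_i}_j\Big)+\sum_r\Big(1-\ang{W_r}_j\Big).
\]
Every parenthesis is nonnegative. By \eqref{eq:sub}, the total is also at least $h-\sum_i\ang{u_i}_j$.
\end{proof}

\section{Finishing the proofs}\label{s:finish}

\subsection{Proof of Theorem \ref{thm:main}}

An average of convex functions is convex. So it is enough to prove $v_q(A_d)\ge\frac1a\sum_jHP_j(\rho)(d)$ for each integer $0\le d\le\deg L(\rho,T)$. By Lemma \ref{lem:coeff}, we may replace $A_d$ by
\[
\sum_{f\in H}\prod_{Q\in S}\varphi_Q(f),\qquad H=H^0(X,\mathcal{O}(D)),
\]
where $D$ has degree $d$ and is supported away from $S$. Riemann's inequality says that $h=\dim H$ is at least $d+1-g$.

Let $\ell_{Q,i}(f)$ be the coefficient of $t_Q^i$ in the Taylor series of $f$. This is a linear form on $H$. Expanding each $\varphi_Q$ turns our sum into a sum of terms
\[
\prod_Qc_{Q,u_Q}\cdot\sum_{f\in H}\prod_{Q}\prod_{i=0}^{s_Q}[\ell_{Q,i}(f)]^{u_{Q,i}}.
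\]
Fix a nonzero term, and let $k_{Q,j}$ be the integers that Corollary \ref{cor:local} attaches to $u_Q$. By that corollary and Lemma \ref{lem:wan}, the valuation of the term is at least the average over $j$ of
\begin{equation}\label{eq:final}
e_j+\sum_Q\sum_{i=1}^{k_{Q,j}}\frac{i-\theta_{Q,j}}{s_Q},\qquad\text{where }e_j=\max\Big(0,\ h-m+\Omega_j-\sum_Qk_{Q,j}\Big)\in\Z.
\end{equation}

List the slopes of $HP_j(\rho)$ with multiplicity, and append infinitely many $1$'s. The entries are nonnegative, and the $d$ smallest add up to $HP_j(\rho)(d)$. The number \eqref{eq:final} is also a sum of entries from different places in this list: the $g-1+m-\Omega_j$ zeros, the $\sum_Qk_{Q,j}$ displayed fractions, and $e_j$ ones. The number of entries used is
\[
(g-1+m-\Omega_j)+\sum_Qk_{Q,j}+e_j\ \ge\ g-1+h\ \ge\ d.
\]
Therefore \eqref{eq:final} is at least $HP_j(\rho)(d)$. \qed

\subsection{Proof of Theorem \ref{thm:KM}}

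\paragraph{The inequality.}
Write $z_+=\max(z,0)$. Let $P$ be a convex polygon that starts at the origin and has slopes in $[0,1]$. Then $\lambda x-P(x)\le\int(\lambda-P')_+$, the integral being over the whole domain, with equality when $\lambda$ is a slope of $P$ at $x$. Hence
\[
P_\theta(x)=\max_{0\le\lambda\le1}\Big\{\lambda\Big(x-g+1-m+\sum_Q\theta_Q\Big)-\sum_Q\sum_{i=1}^{s_Q}\frac{(\theta_Q-(i-\lambda s_Q))_+}{s_Q}\Big\}.
\]
Fix $x$, and choose $\lambda$ attaining the maximum for $\theta=(\bar\theta_Q)$. Using the same $\lambda$ for each $HP_j(\rho)$, we obtain
\[
HP(\rho)(x)-\frac1a\sum_jHP_j(\rho)(x)\ \le\ \sum_Q\sum_{i=1}^{s_Q}\frac{\Delta_Q(i-\lambda s_Q)}{s_Q},
\]
where $\Delta_Q(c)=\frac1a\sum_j(\theta_{Q,j}-c)_+-(\bar\theta_Q-c)_+$.

If $s_Q>0$ and $Q\notin B$, then $\theta_{Q,j}$ is independent of $j$, so $\Delta_Q=0$. If $c\notin(0,1)$, then $(\theta-c)_+$ is affine for $\theta\in[0,1]$, so $\Delta_Q(c)=0$. If $0<c<1$, then $(\theta-c)_+\le(1-c)\theta$ on $[0,1]$, so
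\[
\Delta_Q(c)\le(1-c)\bar\theta_Q-(\bar\theta_Q-c)_+\le c(1-c)\le\tfrac14.
\]
For each $Q$, at most one of the numbers $i-\lambda s_Q$ lies in $(0,1)$. The inequality now follows from Theorem \ref{thm:main}.

\paragraph{Optimality of the constant.}
Let $q=p^{2b}$ and $\psi=\zeta_p^{\Tr(\cdot)}$. For $c\in\F_q^\times$, let $\rho_c$ be the product of a Kummer character and an Artin--Schreier character on $\mathbb{G}_m$ with
\[
\rho_c(\Frob_x)=[x]^{1-p^b}\psi(x+c/x)\qquad(x\in\F_q^\times).
\]
Here $B=\{0,\infty\}$, $s_0=s_\infty=1$ and $\omega_0=\omega_\infty=b(p-1)$. So $HP(\rho_c)(1)=\frac12$. Substituting $c=xy$ gives
\[
\sum_{c\ne0}[c]^{-1}A_1(\rho_c)=\sum_{x\ne0}[x]^{-p^b}\psi(x)\cdot\sum_{y\ne0}[y]^{-1}\psi(y).
\]
Stickelberger's theorem says that $\sum_{x\ne0}[x]^{-u}\psi(x)$ has $q$-adic valuation $|u|$ for $0<u<q-1$. So the right side has valuation $1/(b(p-1))$, and some $c$ satisfies $v_q(A_1(\rho_c))\le1/(b(p-1))$. For this $c$,
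\[
HP(\rho_c)(1)-NP_q(\rho_c)(1)\ \ge\ \frac12-\frac1{b(p-1)}.
\]
As $b\to\infty$, the right side tends to $\frac12=\frac14\sum_{Q\in B}1/s_Q$. \qed

\end{document}
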